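\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\apode}{\mathrm{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lh}{\rightharpoonup}
\newcommand{\rh}{\leftharpoonup}

\title[Adams operators and normal complements]{Adams operators and normal complements in finite-dimensional Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

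\begin{document}

\begin{abstract}
We prove an analog of Burnside's normal complement theorem for arbitrary finite-dimensional complex Hopf algebras. Let $p$ be an odd prime that divides the dimension of $H$ exactly once, and let $z\in H$ be a grouplike element of order $p$ that is not conjugate to any of its other powers. Then $z$ is central, or else $H$ is the smash product of a Hopf subalgebra of index $p$ with the group generated by $z$. It follows that every Yetter--Drinfeld Hopf algebra over $\bZ/p$ of dimension prime to $p$ is an ordinary Hopf algebra. This was known under commutativity and semisimplicity assumptions. It also follows that self-dual Hopf algebras of odd square-free dimension are semisimple. The proof rests on a $p$-adic study of traces of Adams operators, and on a finite-dimensional counterpart of the Aguiar--Lauve formula for the trace of the antipode.
\end{abstract}

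\maketitle

\section*{Introduction}

Let $H$ be a Hopf algebra, $\apode$ its antipode, and $\Psi_n$ the $n$-th convolution power of its identity map. For $H$ graded connected, Aguiar and Lauve~\cite{AL} determined the spectrum of these \emph{Adams operators} from the dimension series $h(t)$. In particular, they found that the graded trace of $\apode$ is $h(t^2)/h(t)$. They drew a parallel with the Schur indicators $\tr(\apode\circ\Psi_{n-1})$ of finite-dimensional Hopf algebras. Their method does not reach that setting, since in characteristic zero the only connected Hopf algebra of finite dimension is the ground field. This paper shows that, in finite dimension, traces of this kind control the structure of $H$ at a prime that divides the dimension once.

The model is a theorem of Burnside: if a Sylow $p$-subgroup of a finite group is abelian and no two of its elements are conjugate, then it has a normal complement. The usual proof employs the transfer map, which is not available for Hopf algebras. Our main result, Theorem~\ref{t:main}, states the following. Let $p$ be an odd prime with $p^2\nmid\dim H$, and let $z\in H$ be grouplike of order $p$. If $z$ is not conjugate in $H$ to another power of itself, then
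\[
z \text{ is central}\qquad\text{or}\qquad H=K\rtimes\langle z\rangle
\]
for a Hopf subalgebra $K$ of index $p$. Nothing is assumed about the radical or the coradical of $H$. To our knowledge the result is new even for semisimple $H$, in which case $p=2$ is allowed as well.

A first consequence concerns braided Hopf algebras. Corollary~\ref{c:trivial} shows that if $R$ is a Yetter--Drinfeld Hopf algebra over $\bZ/p$, with $p$ odd and prime to $\dim R$, then the action or the coaction on $R$ is trivial. Sommerh\"auser proved such a triviality theorem for $R$ cocommutative and cosemisimple~\cite{So02}. He later treated all finite abelian groups, for $R$ commutative and semisimple~\cite{So16}. For groups of odd square-free order, we remove all of these assumptions on $R$.

A second consequence concerns the antipode. Andruskiewitsch asked whether every Hopf algebra of square-free dimension is semisimple~\cite[Question 6.5]{An}. This was recently confirmed in dimension $pq$~\cite{ZLY} and for quasitriangular Hopf algebras~\cite{BYZ}. In odd dimension, Corollary~\ref{c:sqfree} reduces the question to a conjugacy property of the two distinguished grouplike elements, and settles it for self-dual Hopf algebras. We do not settle the question in general. Nor do we treat grouplike elements of order $p^2$, or the prime $2$ when $\apode^2$ has even order.

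The proof realizes traces of Adams operators as traces of rotations, following Kashina, Sommerh\"auser and Zhu~\cite{KSZ}, Ng and Schauenburg~\cite{NS}, and Shimizu~\cite{Sh}. The use of congruences between such traces goes back to the Cauchy theorem of~\cite{KSZ}. The main new step is to apply rotations to a $p$-adic idempotent of the Grothendieck ring. The block cut out by this idempotent resembles a nilpotent block of a finite group~\cite{BP}. Rotations yield divisibility relations among the characters in the block, and a classical argument of Burnside on small algebraic integers finishes the proof.

Section~\ref{s:prelims} collects preliminaries. Section~\ref{s:trace} studies rotations and derives the counterpart of the formula $h(t^2)/h(t)$. Theorem~\ref{t:main} is proved in Section~\ref{s:main}. Its consequences occupy Section~\ref{s:cons}, and Section~\ref{s:ex} gives examples.

\section{Preliminaries on Hopf algebras}\label{s:prelims}

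All Hopf algebras and modules are finite-dimensional over $\bC$, and $\cO$ denotes the ring of all algebraic integers. A Hopf algebra, together with any finite collection of modules, is defined over a finitely generated subfield of $\bC$. Such a subfield contains only a finite extension of $\bQ$ inside $\overline\bQ$.

\subsection{Adams operators}

Let $J$ be a Hopf algebra. We write $\Delta(h)=h_1\otimes h_2$, so that $\Psi_n(h)=h_1\cdots h_n$. For $x\in J^*$, put
\[
x\lh h:=h_1\,x(h_2)\qquad\text{and}\qquad h\rh x:=x(h_1)\,h_2 .
\]
For any module $U$, the map
\begin{equation}\label{eq:free}
J\otimes U\to J\otimes U,\qquad h\otimes v\mapsto h_1\otimes h_2v
\end{equation}
is an isomorphism from the free module on the vector space $U$ onto the tensor product of the modules $J$ and $U$.

A \emph{pivot} of $J$ is a grouplike element $w$ such that $\apode^2(h)=whw^{-1}$ for all $h$.

\begin{lemma}\label{l:quasi}
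If $J$ has a pivot, there is $N\geq1$ such that $\Psi_n$ depends polynomially on $n\geq0$ in each residue class modulo $N$.
\end{lemma}
\begin{proof}
Let $T_n(h):=h_1\apode^{-2}(h_2)\cdots\apode^{-2n+2}(h_n)$. Etingof and Gelaki show that the $T_n$ satisfy the same linear relations as the powers of the Drinfeld element of the double of $J$, and that some power of this element is unipotent~\cite[\S2]{EG}. The statement thus holds for $T_n$. Now $\Psi_n(h)=T_n(hw)w^{-n}$, and $w$ has finite order.
\end{proof}

\subsection{Grouplike elements}\label{ss:grouplike}

Let $G(H)$ denote the group of grouplike elements of a Hopf algebra $H$. We need three classical theorems.
\begin{itemize}
\item (Nichols--Zoeller~\cite{NZ}.) If $B\subseteq H$ is a Hopf subalgebra, then $H$ is free over $B$, and so is every left coideal of $H$ that is stable under left multiplication by $B$. In particular, $|G(H)|$ divides $\dim H$.
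\item (Radford~\cite{Ra}.) Let $g\in G(H)$ and $\alpha\in G(H^*)$ be the \emph{distinguished} grouplike elements. Then $\apode^4$ is the composite of two commuting automorphisms: conjugation by $g^{\pm1}$, and the transpose of conjugation by $\alpha^{\pm1}$. The signs depend on conventions and play no role here.
\item (Larson--Radford~\cite{LR}.) $H$ is semisimple if and only if $\tr(\apode^2)\neq0$, if and only if $\apode^2=\mathrm{id}$.
\end{itemize}
The element $g$ is defined by $f\mu=f(g)\mu$ for all $f\in H^*$, where $\mu$ is a nonzero right integral of $H^*$. It is fixed by all automorphisms of $H$, so it is central in $G(H)$. We write $g_p$ and $\alpha_p$ for the $p$-parts of $g$ and $\alpha$.

Let $z\in G(H)$ satisfy $z^p=1$, with $p$ prime. We say that $z$ is \emph{unfused} if it is not conjugate, by a unit of $H$, to any power $z^k\neq z$. Equivalently, distinct powers of $z$ are told apart by their traces on $H$-modules. Indeed, the trace of $z$ on a module determines the multiplicities of its eigenvalues, and complete families of orthogonal idempotents with the same ranks on all simple modules are conjugate. For instance, $z$ is unfused if its determinant on some module is not $1$.

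Suppose that $z$ has order $p$, and fix a primitive $p$-th root of unity $\zeta$. For $a,b,l\in\bZ/p$, put
\[
\tau(a,b):=\tr(h\mapsto z^ahz^{-b})\qquad\text{and}\qquad H_l:=\{h\in H\mid zhz^{-1}=\zeta^lh\}.
\]

\begin{lemma}\label{l:tau}
Assume that $z$ is unfused and $p^2\nmid\dim H$. Then $\tau(a,b)=0$ if and only if $a\neq b$, and $p$ divides $\dim H_l$ for all $l$.
\end{lemma}
\begin{proof}
Let $T(h):=z^ahz^{-b}$. The map~\eqref{eq:free} intertwines $T\otimes z^b$ with $T\otimes z^a$. Hence $\tau(a,b)\tr(z^b|_U)=\tau(a,b)\tr(z^a|_U)$ for every module $U$, and $\tau(a,b)=0$ for $a\neq b$.

For $a\neq0$, left multiplication by $z^a$ on $H_l$ then has trace $\frac1p\sum_s\zeta^{-ls}\tau(a+s,s)=0$. So $p$ divides $\dim H_l$. Finally, $\tau(a,a)/p=\sum_l\zeta^{al}(\dim H_l)/p$ is congruent to $(\dim H)/p$ modulo $1-\zeta$, hence nonzero.
\end{proof}

\subsection{Grothendieck groups}\label{ss:groth}

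Let $J$ have a pivot, so that $V^{**}\cong V$ for all modules $V$. The Grothendieck ring $K(J)$ has a basis given by the simple modules $U$. The group $K'(J)$ of projective modules has a basis given by their projective covers $P(U)$. It is a $K(J)$-bimodule, and the Cartan map $\kappa\colon K'(J)\to K(J)$ is a morphism of bimodules. The pairing $\langle P,V\rangle:=\dim\Hom_J(P,V)$ is perfect, and $\langle PV,1\rangle=\langle P,V^*\rangle$.

Given a ring morphism $\psi\colon K(J)\to\bC$, put
\begin{equation}\label{eq:RF}
R_\psi:=\sum_U\psi(U^*)\,P(U)\qquad\text{and}\qquad F_\psi:=\psi(\kappa R_\psi)=\sum_U\psi(U^*)\,\psi(P(U)).
\end{equation}
The element $R_\psi\in K'(J)\otimes\bC$ is characterized by $\langle R_\psi V,1\rangle=\psi(V)$ for all $V$. Therefore $R_\psi V=\psi(V)R_\psi$. For $\psi=\dim$ we get $R_\psi=[J]$ and $F_\psi=\dim J$.

\begin{lemma}\label{l:perron}
For every module $V$, we have $\psi(V)\in\cO$ and $|\psi(V)|\leq\dim V$. Hence all Galois conjugates of $F_\psi$ have modulus at most $\dim J$. If $|F_\psi|=\dim J$, there is a central grouplike element $\delta\in J$ such that $\psi(V)=\tr(\delta|_V)$ for all $V$.
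\end{lemma}
\begin{proof}
The number $\psi(V)$ is an eigenvalue of the nonnegative integer matrix of multiplication by $V$. The dimensions of the simple modules form a positive eigenvector, with eigenvalue $\dim V$. This gives the bounds, which apply to all Galois conjugates of $\psi$.

Suppose $|F_\psi|=\dim J$. Then $|\psi(P(U))|=\dim P(U)$ for all $U$. So $\psi(U)/\dim U$ has modulus $1$ and is constant on each block of $J$. Let $\delta$ be the central element that acts on each block by this scalar. For $U$ and $U'$ simple, $|\psi(U\otimes U')|=\dim(U\otimes U')$. Hence the scalar of every composition factor of $U\otimes U'$ is the product of those of $U$ and $U'$. It follows that $\Delta(\delta)=\delta\otimes\delta$.
\end{proof}

\section{The trace of the Adams operators}\label{s:trace}

In this section, $J$ is a Hopf algebra with pivot $w$.

\subsection{Rotations}\label{ss:rot}

A \emph{central pair} $(x,s)$ consists of an algebra morphism $x\colon J\to\bC$ and an element $s\in G(J)$ such that
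\[
h\rh x=s\,(x\lh h)\,s^{-1}\qquad\text{for all $h\in J$}.
\]
We regard $x$ as a one-dimensional module. The condition says that $s^{-1}$ acts as an isomorphism $x\otimes V\to V\otimes x$, for every module $V$. An example is $(\varepsilon,1)$.

Fix a central pair, and put $\gamma:=ws$. For a module $V$, let $I^x_n(V):=\Hom_J(V^{\otimes n},x)$. The \emph{rotation} $E=E^x_n(V)$ is defined on this space by
\[
(Ef)(v_1,\dots,v_n):=f(v_2,\dots,v_n,\gamma v_1).
\]
Versions of this operator appear in~\cite{KSZ,NS,Sh}.

\begin{lemma}\label{l:rot}
The operator $E$ preserves $I^x_n(V)$ and has the following properties.
\begin{enumerate}
\item[(i)] $E^n=x(\gamma)\,\mathrm{id}$, and $E^x_{nm}(V)^m=E^x_n(V^{\otimes m})$.
\item[(ii)] $\tr E^x_n(V)$ belongs to $\cO$ and is additive on direct sums in $V$.
\item[(iii)] Let $(y,s')$ be a central pair such that $y^n=\varepsilon$, $(s')^n=1$, and $s'$ commutes with $\gamma$. Then
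\[
\tr E^x_n(y\otimes V)=y(\gamma)\,x(s')\,\tr E^x_n(V).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in V$ and $v'\in V^{\otimes(n-1)}$. A linear form $f$ lies in $I^x_n(V)$ if and only if $f(hv,v')=f(v,\apode(h\rh x)v')$ for all $h$, $v$, $v'$. In that case also $f(v',hv)=f(\apode^{-1}(x\lh h)v',v)$. Since $x\lh\gamma h\gamma^{-1}=\apode^2(h\rh x)$, we find
\[
(Ef)(hv,v')=f(v',\gamma hv)=f(\apode(h\rh x)v',\gamma v)=(Ef)(v,\apode(h\rh x)v').
\]
So $Ef\in I^x_n(V)$.

Part (i) holds because $\gamma$ is grouplike, and it shows that $E$ has finite order. A decomposition of $V$ splits $I^x_n(V)$ into summands indexed by words of length $n$. These are rotated by $E$, so only the constant words contribute to the trace. This proves (ii).

For (iii), move all copies of $y$ to the right. This gives an isomorphism
\[
\Phi=(s')^{-1}\otimes(s')^{-2}\otimes\dots\otimes(s')^{-n}\colon(y\otimes V)^{\otimes n}\to V^{\otimes n}.
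\]
Let $f\in I^x_n(V)$, and write $\xi:=f\bigl((s')^{-1}v_2,\dots,(s')^{1-n}v_n,\gamma v_1\bigr)$. At $(v_1,\dots,v_n)$, the form $E(f\circ\Phi)$ takes the value $y(\gamma)\xi$, and the form $(Ef)\circ\Phi$ takes the value $x(s')^{-1}\xi$. The claim follows.
\end{proof}

\subsection{A formula for the trace}

For $b\in G(J)$ and $n\geq1$, put
\[
h(b):=\tr(v\mapsto b^{-1}vb)\qquad\text{and}\qquad
\nu_n(b):=\tr\bigl(v\mapsto\apode(\Psi_{n-1}(v))\,wb\bigr).
\]
If $J$ is graded and conjugation by $b$ scales degree $m$ by $t^m$, then $h(b)$ is the value at $t$ of the dimension series. The next result is thus a counterpart of the formula $h(t^2)/h(t)$ of~\cite{AL}.

\begin{proposition}\label{p:AL}
The numbers $\nu_n(b)$ lie in $\cO$. There is $N\geq1$ such that
\[
\nu_n(b^n)=\frac{h(b^n)}{h(b)}
\]
whenever $n$ is prime to $N$ and $h(b)\neq0$.
\end{proposition}
\begin{proof}
Take $x=\varepsilon$. For an automorphism $\phi$ of finite order of a module $V$, define $E^\phi$ on $I^\varepsilon_n(V)$ by
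\[
(E^\phi f)(v_1,\dots,v_n):=f(v_2,\dots,v_n,w\phi v_1).
\]
It has finite order. As in Lemma~\ref{l:rot}(ii), its trace is additive in the pair $(V,\phi)$, and it is multiplied by $c$ when $\phi$ is replaced by $c\phi$.

Let $V=J$ and $\phi(v)=vb$. Identify $I^\varepsilon_n(J)$ with the dual of $J^{\otimes(n-1)}$ through $f\mapsto f(1,-)$. For $n\geq2$, the transpose of $E^\phi$ becomes
\[
h\otimes v_3\otimes\dots\otimes v_n\mapsto
\apode(h_{n-1})v_3\otimes\dots\otimes\apode(h_2)v_n\otimes\apode(h_1)wb .
\]
Contracting the factors $v_3,\dots,v_n$, as in~\cite[\S3.1]{Sh}, gives $\tr E^\phi=\nu_n(b)$. For $n=1$, both sides equal $1$. So $\nu_n(b)$ is a sum of roots of unity, and it lies in a fixed finitely generated field. Using Lemma~\ref{l:quasi}, choose a multiple $N$ of $|G(J)|$ such that all $\nu_n(b)$ lie in $\bQ(\zeta_N)$, and such that $\nu_n(b)=Q_k(n)$ for $n\equiv k\bmod N$, with $Q_k$ a polynomial over this field.

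Let $n=\ell m$ with $\ell$ prime. The $\ell$-th power of $E^\phi$ is the operator on $I^\varepsilon_m(J^{\otimes\ell})$ attached to $\phi^{\otimes\ell}$. Apply~\eqref{eq:free} to $U=J^{\otimes(\ell-1)}$. It turns $J^{\otimes\ell}$ into a free module and $\phi^{\otimes\ell}$ into $\phi\otimes(b^{-1}\phi)^{\otimes(\ell-1)}$. By additivity, the $\ell$-th power of $E^\phi$ has trace $h(b)^{\ell-1}\nu_m(b)$. Therefore
\[
\nu_{\ell m}(b)^\ell\equiv h(b)^{\ell-1}\,\nu_m(b)\pmod{\ell\cO}.
\]

Fix $m$, and fix $k$ prime to $N$. Let $\sigma_k$ be the automorphism $\zeta_N\mapsto\zeta_N^k$. For all large primes $\ell\equiv k\bmod N$, the congruence reads
\[
\sigma_k\bigl(Q_{km}(0)\bigr)\equiv\frac{\sigma_k(h(b))}{h(b)}\,\nu_m(b)\pmod\ell .
\]
There are infinitely many such primes, so the two sides are equal. The case $k=1$ gives $Q_m(0)=\nu_m(b)$ for all $m$. The case $m=1$ then gives $\sigma_k(\nu_k(b))=\sigma_k(h(b))/h(b)$. Now replace $b$ by $b^k$ and use $h(b^k)=\sigma_k(h(b))$.
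\end{proof}

\section{Normal complements}\label{s:main}

\subsection{The main result}

\begin{theorem}\label{t:main}
Let $H$ be a finite-dimensional Hopf algebra, and let $z\in H$ be a grouplike element of prime order $p$. Assume that $p^2\nmid\dim H$. If $p=2$, assume also that $\apode^2$ has odd order. Then $z$ is unfused if and only if at least one of the following holds.
\begin{enumerate}
\item[(i)] $z$ is central in $H$.
\item[(ii)] There is a central grouplike element $\delta\in H^*$ of order $p$ with $\delta(z)\neq1$.
\end{enumerate}
\end{theorem}

In case (ii), the eigenspaces of $h\mapsto\delta\lh h=h\rh\delta$ are subcoalgebras, and they grade $H$ by $\bZ/p$. The fixed space $K$ is a Hopf subalgebra normalized by $z$, and the eigenspaces are the $Kz^l$. Thus $H=K\rtimes\langle z\rangle$, and $K$ is the normal complement.

Each of (i) and (ii) clearly implies that $z$ is unfused. The rest of this section proves the converse, so $z$ is assumed unfused from now on.

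\subsection{An auxiliary Hopf algebra}\label{ss:aux}

Let $L:=H^*$, and let $\sigma$ be the automorphism of $L$ given by $(\sigma f)(h):=f(zhz^{-1})$. Write the automorphism $\apode^2$ of $L$ as the product of its $p$-part and a part of order $m$ prime to $p$.

We claim that the $p$-part is the composite of some power $\sigma^j$ with conjugation by some $\beta\in G(L)$ such that $\beta^p=1$. For $p=2$ this holds by hypothesis. Let $p$ be odd. Since $p^2\nmid\dim H$, we have $\alpha_p^p=1$. Also $g_p\in\langle z\rangle$, since $g_p$ and $z$ generate a $p$-group. By Radford's theorem, the $p$-part of $\apode^4$ has the required form. Raising it to the power $(p+1)/2$ proves the claim.

Let $\Gamma$ be the product of a cyclic group $\langle\sigma\rangle$ of order $p$ and a cyclic group $\langle u\rangle$ of order $m$. It acts on $L$, with $u$ acting by the prime-to-$p$ part of $\apode^2$, and it fixes $\beta$. The Hopf algebra
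\[
J:=L\rtimes\Gamma\quad\text{has the pivot}\quad w:=u\beta\sigma^j .
\]
Its dimension is $p^2r_0$, where the integer $r_0:=m(\dim H)/p$ is prime to $p$.

The element $z$ is an algebra morphism $L\to\bC$. We extend it to $J$ by the value $1$ on $\Gamma$. Let $\chi\colon J\to\bC$ be the algebra morphism that restricts to $\varepsilon$ on $L$ and satisfies $\chi(\sigma)=\zeta$ and $\chi(u)=1$. Together they generate a group
\[
A=\{z^a\chi^b\}\cong(\bZ/p)^2
\]
of one-dimensional modules. Since $f\rh z=\sigma(z\lh f)$ for $f\in L$, each $(z^a\chi^b,\sigma^a)$ is a central pair. In particular, $A$ is central in $K(J)$. It permutes the simple modules.

\begin{lemma}\label{l:stab}
For every simple $J$-module $U$, the order of its stabilizer in $A$ divides $\dim U$.
\end{lemma}
\begin{proof}
Let $x=z^a\chi^b\neq1$, and let $\iota_x\colon x\otimes U\to U$ be an isomorphism, viewed as an operator on $U$. We claim that $\iota:=\iota_x\sigma^s$ has trace $0$ for every $s$.

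If $a=0$, conjugation by $\sigma$ multiplies $\iota$ by $\zeta^b\neq1$, and the claim follows. Let $a\neq0$, and define operators on $L$ by
\[
(\phi f)(h):=f(z^{s-a}hz^{-s})\qquad\text{and}\qquad(\phi'f)(h):=f(z^{s-a}hz^{a-s}).
\]
Then $\iota(fv)=\phi(f)\,\iota(v)$ and $\Delta\circ\phi=(\phi'\otimes\phi)\circ\Delta$. So the map~\eqref{eq:free} for $L$ intertwines $\phi\otimes\iota$ with $\phi'\otimes\iota$. Taking traces,
\[
\tau(s-a,s)\tr\iota=\tau(s-a,s-a)\tr\iota .
\]
The claim now follows from Lemma~\ref{l:tau}.

By Schur's lemma we may scale $\iota_x$ so that $\iota_x^p=\mathrm{id}$. The powers $\iota_x^k$ with $0<k<p$ are traceless, by the claim applied to $x^k$. Hence $p$ divides $\dim U$.

Suppose finally that the stabilizer is all of $A$. Then $\iota_\chi$ permutes the $p$ eigenspaces of $\sigma$ cyclically, while $\iota_z$ preserves them. By the claim, $\iota_z^k$ is traceless on each eigenspace for $0<k<p$. Hence $p^2$ divides $\dim U$.
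\end{proof}

\subsection{The principal block}

Fix an embedding $\overline\bQ\subseteq\overline\bQ_p$. Put $\cK:=K(J)\otimes\bZ_p$ and $\cK':=K'(J)\otimes\bZ_p$.

We use the following standard fact. If $G$ is a finite $p$-group, the modules $\bZ_p[G/Q]$ are indecomposable, since $\bZ_pG$ is local. By Krull--Schmidt, every direct summand of a permutation module is a sum of such modules.

\begin{proposition}\label{p:block}
There is a central idempotent $e\in\cK$ with $\dim(e)=1$ such that $\cK e$ is free over $\bZ_pA$ with basis $e$. The Cartan map restricts to an isomorphism $\cK'e\to\cK e$.
\end{proposition}
\begin{proof}
Let $\Sigma:=\sum_{x\in A}x$. Since $[J]=\sum_U(\dim U)P(U)$, Lemma~\ref{l:stab} shows that $[J]=\Sigma V$ for some $V\in K'(J)$. Note that $\dim V=r_0$.

Choose a primitive idempotent $e\in\cK$ with $\dim(e)=1$. The ring $e\cK e$ is local. Its element $v:=e\,\kappa(V)\,e$ has dimension $r_0$, so it is invertible. Multiplying $\kappa[J]$ on either side by any $y\in\cK$ scales it by $\dim(y)$. Hence $\Sigma v=\kappa[J]$ and $\Sigma e=r_0^{-1}\kappa[J]$. It follows that $\Sigma\cK e$ has rank one.

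Now $\cK e$ is a direct summand of the permutation module $\cK$. So it is a sum of modules $\bZ_p[A/Q]$, each of which contributes rank one to $\Sigma\cK e$. Thus $\cK e\cong\bZ_p[A/Q]$ for a single subgroup $Q$. By Lemma~\ref{l:stab}, an element of $\cK$ fixed by some $x\neq1$ has dimension divisible by $p$. Since $Q$ fixes $e$, it is trivial. The elements of the maximal submodule of $\cK e$ also have dimension divisible by $p$, so $e$ is a generator.

By symmetry, $e\cK=\bZ_pA\,e=\cK e$, and therefore $e$ is central. The element $Vv^{-1}\in\cK'e$ is mapped to $e$ by $\kappa$, so $\cK'e\to\cK e$ is onto. The perfect pairing $(P,y)\mapsto\langle Py,1\rangle$ shows that the two sides have the same rank.
\end{proof}

Define a ring morphism $\pi\colon\cK\to\bZ_pA$ by $ye=\pi(y)e$. Each character $\lambda$ of $A$ yields a ring morphism $\psi_\lambda:=\lambda\circ\pi$. Its values on $K(J)$ are eigenvalues of integer matrices, so they lie in $\cO$ and Section~\ref{ss:groth} applies. We write $R_\lambda$ and $F_\lambda$ for the quantities~\eqref{eq:RF}, and $e_\lambda:=p^{-2}\sum_x\lambda(x)^{-1}xe$.

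Let $\tilde e\in\cK'e$ be the preimage of $e$. Since $e_\lambda y=\psi_\lambda(y)e_\lambda$ for all $y$, the element $\tilde ee_\lambda$ is a multiple of $R_\lambda$. Applying $\psi_\lambda\circ\kappa$, we see that $F_\lambda\neq0$ and
\begin{equation}\label{eq:etilde}
\tilde e=\sum_\lambda\frac{R_\lambda}{F_\lambda}.
\end{equation}
For $x\in A$, put $c(x):=\langle\tilde e,x\rangle\in\bZ_p$. By~\eqref{eq:etilde}, $c(x)=\sum_\lambda\lambda(x)^{-1}/F_\lambda$. Equivalently,
\begin{equation}\label{eq:fourier}
\frac{p^2}{F_\lambda}=\sum_{x\in A}c(x)\lambda(x).
\end{equation}
We label the characters of $A$ by $\lambda_{s,t}(z^a\chi^b):=\zeta^{sb+ta}$, and we abbreviate $F_{\lambda_{s,t}}$ to $F_{s,t}$.

\begin{lemma}\label{l:F}
For all $s$, we have $F_{s,0}=h(\sigma^{-s})=pm\,\tau(s,s)$. For $t\neq0$, we have $F_{0,t}\in p^2\cO$.
\end{lemma}
\begin{proof}
The ring morphism $V\mapsto\tr(\sigma^s|_V)$ is congruent to $\dim$ modulo $1-\zeta$, so it sends $e$ to $1$. It restricts to $\lambda_{s,0}$ on $A$, and hence equals $\psi_{\lambda_{s,0}}$. Therefore
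\[
F_{s,0}=\sum_U\tr(\sigma^{-s}|_U)\,\tr(\sigma^s|_{P(U)}).
\]
This is the trace of $v\mapsto\sigma^sv\sigma^{-s}$ on $J$, as one sees by splitting $J$ into eigenspaces for right multiplication by $\sigma$. The first assertion follows.

Let $\lambda=\lambda_{0,t}$ with $t\neq0$. Its kernel is $\langle\chi\rangle$. The terms of the sum defining $F_\lambda$ are constant on $A$-orbits, and they vanish unless the stabilizer lies in this kernel. So it suffices to show that $\psi_\lambda(U)\in p\cO$ for every simple module $U$ fixed by $\chi$.

Such a module is induced from a module $U_0$ over $J_0:=L\rtimes\langle u\rangle$, namely an eigenspace of $\iota_\chi$. Let $\cK_0:=K(J_0)\otimes\bZ_p$, $e_0:=\Res e$, and $M:=\cK_0e_0$. The group $\langle\sigma\rangle$ permutes the basis of $\cK_0$, and $M$ is a direct summand. Every $\sigma$-invariant element of $\cK_0$ is a restriction, so $M^\sigma=\Res(\cK e)$.

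Put $\Sigma_\chi:=\sum_b\chi^b$. For $y_0\in\cK_0$, the element $\Ind(y_0)e$ is $\chi$-invariant, so it lies in $\Sigma_\chi\cK e$ by Proposition~\ref{p:block}. Hence
\[
\sum_s\sigma^s(y_0e_0)=\Res\bigl(\Ind(y_0)e\bigr)\in pM^\sigma .
\]
Thus $M$ has no free summand, and $M=M^\sigma=\Res(\cK e)$.

Write $U_0e_0=\Res y$ with $y\in\cK e$. Then $Ue=\Ind\Res y=\Sigma_\chi y$, so $\psi_\lambda(U)=p\,\psi_\lambda(y)$. Moreover, $U_0\Res(e_\lambda)=\psi_\lambda(y)\Res(e_\lambda)$, and $\Res(e_\lambda)\neq0$ because $\Ind\Res e_\lambda=pe_\lambda$. So $\psi_\lambda(y)$ is an eigenvalue of an integer matrix, and it lies in $\cO$.
\end{proof}

\subsection{Rotations on the principal block}

Write $z(w)=\zeta^i$, and note that $\chi(w)=\zeta^j$. We shift coordinates on $A$ by putting
\[
x_{a,b}:=z^{a-j}\chi^{b-i}\qquad\text{and}\qquad c_{a,b}:=c(x_{a,b}).
\]
The following result is the heart of the proof.

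\begin{proposition}\label{p:key}
For all $a,b\in\bZ/p$:
\begin{enumerate}
\item[(i)] $c_{a,b}=0$ unless $ab=ij$;
\item[(ii)] $F_{a,b}\,c_{a,b}\in\cO$.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply Section~\ref{ss:rot} to the central pair $(x,\sigma^{a-j})$, where $x=x_{a,b}$. Here $\gamma=w\sigma^{a-j}$, and $x(\gamma)=\zeta^{ab-ij}$.

Choose a projective module $V$ whose class is congruent to $\tilde e$ modulo $p\cK'$, and put $V_n:=V^{\otimes p^n}$. We claim that $[V_n]\to\tilde e$ in $\cK'$. Indeed, $\kappa[V]=e+py$ for some $y\in\cK$. So $[V_n](1-e)\to0$, while $\kappa([V_n]e)=(e+pye)^{p^n}\to e$. The claim follows from Proposition~\ref{p:block}. In particular,
\[
d_n:=\dim I^x_p(V_n)=\langle[V_{n+1}],x\rangle\longrightarrow c_{a,b}\quad\text{in $\bZ_p$}.
\]

All data are defined over a finitely generated field $k_0$ containing $\zeta$. There is a constant $n_0$ such that the degree over $k_0$ of a root of unity of order $p^n$ is divisible by $p^{n-n_0}$, for all $n\geq n_0$. By Lemma~\ref{l:rot}(i), the operator $E^x_p(V_n)$ is the $p^n$-th power of $T:=E^x_{p^{n+1}}(V)$, and $T$ is defined over $k_0$.

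Suppose $ab\neq ij$. Then $T^{p^{n+1}}$ is the scalar $\zeta^{ab-ij}\neq1$, so all eigenvalues of $T$ have order $p^{n+2}$. Hence $p^{n-n_0}$ divides $d_n$, and $c_{a,b}=0$. This proves (i), and also (ii) in this case.

Suppose $ab=ij$. Then the eigenvalues of $E^x_p(V_n)$ are $p$-th roots of unity. On an eigenspace with eigenvalue other than $1$, all eigenvalues of $T$ have order $p^{n+1}$. So the dimension of that eigenspace is divisible by $p^{n-n_0}$, and
\[
\tr E^x_p(V_n)\equiv d_n\pmod{p^{n-n_0}}.
\]
By Lemma~\ref{l:rot}(ii), $P\mapsto\tr E^x_p(P)$ extends to a linear form $\rho$ on $\cK'\otimes\overline\bQ_p$. Passing to the limit, we obtain $\rho(\tilde e)=c_{a,b}$.

For $y=z^{a'}\chi^{b'}$, we have
\[
y(\gamma)\,x(\sigma^{a'})=\zeta^{ia'+jb'}\,\zeta^{(a-j)b'}\,\zeta^{(b-i)a'}=\lambda_{a,b}(y).
\]
So $\rho(yP)=\lambda_{a,b}(y)\rho(P)$, by Lemma~\ref{l:rot}(iii). Since $yR_\lambda=\lambda(y)R_\lambda$, the form $\rho$ kills every $R_\lambda$ with $\lambda\neq\lambda_{a,b}$. By~\eqref{eq:etilde},
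\[
F_{a,b}\,c_{a,b}=\rho(R_{\lambda_{a,b}}).
\]
The right-hand side is an $\cO$-linear combination of traces of rotations, so it lies in $\cO$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

We assume that $z$ is not central and deduce (ii). Put $r_{s,t}:=\zeta^{-si-tj}F_{s,t}/p^2$, so that $r_{0,0}=r_0$. Equation~\eqref{eq:fourier} becomes
\begin{equation}\label{eq:r}
\frac1{r_{s,t}}=\sum_{a,b}c_{a,b}\,\zeta^{sb+ta}.
\end{equation}
Let $\omega_l:=\dim H_l/\dim H$. These nonnegative rational numbers add up to $1$. At least two of them are nonzero, since $z$ is not central. Their denominators are prime to $p$, by Lemma~\ref{l:tau}. By Lemma~\ref{l:F},
\begin{equation}\label{eq:avg}
\frac{r_{s,0}}{r_0}=\sum_l\omega_l\,\zeta^{s(l-i)}.
\end{equation}

We first show that $ij=0$. If not, then $c_{a,0}=0$ for all $a$, by Proposition~\ref{p:key}(i). Summing~\eqref{eq:r} over $s$, with $t=0$, gives $\sum_s1/r_{s,0}=0$. Thus
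\[
\frac{r_{1,0}}{r_0}=-\sum_{s\neq0}\frac{r_{1,0}}{r_{s,0}} .
\]
Each term on the right lies in $\cO$, by Lemma~\ref{l:F} and Proposition~\ref{p:AL}. So $r_{1,0}/r_0$ is a nonzero algebraic integer. By~\eqref{eq:avg}, all of its conjugates have modulus less than $1$. This is impossible.

So $ij=0$, and $c_{a,b}$ is supported on the two axes. From~\eqref{eq:r} we get
\begin{equation}\label{eq:axes}
\frac1{r_{s,0}}-\frac1{r_0}=\sum_{b\neq0}c_{0,b}(\zeta^{sb}-1),\qquad
\frac1{r_{0,t}}-\frac1{r_0}=\sum_{a\neq0}c_{a,0}(\zeta^{ta}-1).
\end{equation}
By Proposition~\ref{p:key}(ii), the numbers $c_{0,b}r_{0,b}$ and $c_{a,0}r_{a,0}$ lie in $\cO[1/p]$. For each $k\neq0$, there is an automorphism of $\overline\bQ_p$ over $\bQ_p$ that sends $\zeta$ to $\zeta^k$. It preserves $\cO$, fixes every $c_{a,b}$, and sends $r_{s,t}$ to $r_{ks,kt}$, by~\eqref{eq:r}. Hence
\[
c_{0,b}\,r_{0,t}\in\cO[1/p]\qquad\text{and}\qquad c_{a,0}\,r_{s,0}\in\cO[1/p]
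\]
for all nonzero $a$, $b$, $s$, $t$. Multiply the first equation in~\eqref{eq:axes} by $r_{0,t}$ and the second by $r_{s,0}$, and take the product. With $t=1$, the result is
\begin{equation}\label{eq:product}
\Bigl(1-\frac{r_{s,0}}{r_0}\Bigr)\Bigl(1-\frac{r_{0,1}}{r_0}\Bigr)\in\cO[1/p].
\end{equation}
This holds for $s=0$ as well.

Choose $l\neq i$ with $0<\omega_l<1$. Multiply~\eqref{eq:product} by $\zeta^{-s(l-i)}$ and sum over $s$. In view of~\eqref{eq:avg}, we find that $\omega_l(1-r_{0,1}/r_0)\in\cO[1/p]$. Therefore
\[
\eta:=(1-\omega_l)+\omega_l\,\frac{r_{0,1}}{r_0}
\]
lies in $\cO[1/p]$. On the other hand, $r_{0,1}\in\cO$ by Lemma~\ref{l:F}, while $r_0$ and the denominator of $\omega_l$ are prime to $p$. Hence $\eta\in\cO$.

By~\eqref{eq:r}, $1/r_{0,1}$ is congruent to the unit $1/r_0$ modulo $1-\zeta$ in $\bZ_p[\zeta]$. So $\eta\equiv1$ modulo $1-\zeta$, and $\eta\neq0$. By Lemma~\ref{l:perron}, all conjugates of $r_{0,1}/r_0$ lie in the closed unit disc, and then so do all conjugates of $\eta$. Their product is a nonzero integer, so $|\eta|=1$. Since $0<\omega_l<1$, this forces $r_{0,1}=r_0$. Thus $|F_{0,1}|=\dim J$.

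Lemma~\ref{l:perron} now provides a central grouplike element $\delta\in J$ with $z(\delta)=\zeta$ and $\chi(\delta)=1$. Replacing $\delta$ by its $p$-part preserves these properties. We have $G(J)=G(L)\rtimes\Gamma$. The image of $\delta$ in $\Gamma$ has $p$-power order and lies in the kernel of $\chi$, so it is trivial. Thus $\delta$ is a central grouplike element of $L=H^*$ with $\delta(z)=\zeta$. Its order divides $\dim H$, so it equals $p$. This completes the proof.\qed

\section{Consequences}\label{s:cons}

\subsection{Braided Hopf algebras}

We recall the bosonization of a Hopf algebra $R$ in the category of Yetter--Drinfeld modules over a finite group $C$~\cite[\S10.6]{Mo}. It is an ordinary Hopf algebra $R\#\bC C$, with a projection onto $\bC C$ whose space of coinvariants is $R$.

\begin{corollary}\label{c:trivial}
Let $R$ be a finite-dimensional Yetter--Drinfeld Hopf algebra over a cyclic group $C$ of odd square-free order prime to $\dim R$. For each prime $p$ dividing $|C|$, the $p$-part of the action or the $p$-part of the coaction is trivial. In particular, the braiding of $R$ is the flip, and $R$ is an ordinary Hopf algebra.
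\end{corollary}
\begin{proof}
Let $H:=R\#\bC C$, and let $z\in C$ have order $p$. A character of $C$ of order $p$, composed with the projection, gives an element $\theta\in G(H^*)$ with $\theta(z)\neq1$. So $z$ is unfused, and Theorem~\ref{t:main} applies.

If $z$ is central, it acts trivially on $R$, since the action is by conjugation. Otherwise there is a central $\delta\in G(H^*)$ of order $p$. The $p$-group $\langle\delta,\theta\rangle$ has order dividing $\dim H$, so $\theta\in\langle\delta\rangle$ is central. If $v\in R$ has degree $y\in C$, then $\theta\lh v=v$ and $v\rh\theta=\theta(y)v$. Hence $\theta(y)=1$ whenever $v\neq0$.

In either case, the $p$-part of every degree that occurs in $R$ acts trivially on $R$. This holds for all $p$, so the braiding is the flip.
\end{proof}

\subsection{Extensions}

\begin{corollary}\label{c:both}
Let $p$ be an odd prime that divides both $|G(H)|$ and $|G(H^*)|$, with $p^2\nmid\dim H$. Then all grouplike elements of order $p$ in $H$ and in $H^*$ are unfused. Moreover, one of $H$ and $H^*$ has the form $K\rtimes\bZ/p$, with $K$ a Hopf subalgebra.
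\end{corollary}
\begin{proof}
Let $z\in G(H)$ and $\theta\in G(H^*)$ have order $p$. The left coideal $\{h\mid\theta\lh h=h\}$ has dimension $(\dim H)/p$, since $H^*$ is free over $\bC\langle\theta\rangle$. If $\theta(z)=1$, this coideal is stable under left multiplication by $z$. It is then free over $\bC\langle z\rangle$, contrary to $p^2\nmid\dim H$. So $\theta(z)\neq1$, and both elements are unfused.

Apply Theorem~\ref{t:main} to $z$. In case (ii), $H$ has the stated form. In case (i), $z$ satisfies condition (ii) for the pair $(H^*,\theta)$, so $H^*$ has the stated form.
\end{proof}

An element of order $2$ has no other nontrivial power, so it is always unfused. Theorem~\ref{t:main} and the Larson--Radford theorem give:

\begin{corollary}
Let $H$ be semisimple of dimension $2n$, with $n$ odd. Every grouplike element $z$ of order $2$ is central, or else $H=K\rtimes\langle z\rangle$ for a Hopf subalgebra $K$ of dimension $n$.
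\end{corollary}

\subsection{The order of the antipode}

Recall that $g$ and $\alpha$ denote the distinguished grouplike elements of $H$ and $H^*$.

\begin{corollary}\label{c:order}
Let $p$ be an odd prime with $p^2\nmid\dim H$. If $g_p$ and $\alpha_p$ are unfused, then both are central, and the order of $\apode$ is prime to $p$.
\end{corollary}
\begin{proof}
Let $\delta\in G(H^*)$ be central, and let $\mu$ be a nonzero right integral of $H^*$. Then $\delta(g)\mu=\delta\mu=\mu\delta=\mu$, so $\delta(g)=1$ and $\delta(g_p)=1$. This excludes case (ii) of Theorem~\ref{t:main} for $z=g_p$. Hence $g_p$ is central, and dually so is $\alpha_p$. By Radford's theorem, the $p$-part of $\apode^4$ is trivial.
\end{proof}

\begin{corollary}\label{c:sqfree}
Let $H$ have odd square-free dimension. Then $H$ is semisimple if and only if $g_p$ and $\alpha_p$ are unfused for every prime $p$. In particular, $H$ is semisimple if it is self-dual or, more generally, if $|G(H)|=|G(H^*)|$.
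\end{corollary}
\begin{proof}
If $H$ is semisimple, then $g$ and $\alpha$ are trivial. Conversely, the order of $\apode^4$ divides $\dim H$, so Corollary~\ref{c:order} gives $\apode^4=\mathrm{id}$. An involution of a space of odd dimension has nonzero trace. Hence $\tr(\apode^2)\neq0$, and $H$ is semisimple. The last assertion follows from Corollary~\ref{c:both}.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}
Let $H=\bC G$, where $G$ is a finite group with a Sylow subgroup $\langle z\rangle$ of order $p$. Characters separate conjugacy classes, so $z$ is unfused exactly when no two of its powers are conjugate in $G$. In case (ii) of Theorem~\ref{t:main}, the kernel of $\delta$ is a normal $p$-complement. In case (i), such a complement exists by the Schur--Zassenhaus theorem. We recover Burnside's theorem for Sylow subgroups of prime order.
\end{example}

\begin{example}
Let $G=\bZ/\ell\rtimes\bZ/p$ be nonabelian, with $\ell$ prime. For $H=\bC G$, only (ii) holds. Here $i=j=0$, and
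\[
r_{s,t}=\begin{cases}\ell&\text{if $s=0$,}\\ 1&\text{if $s\neq0$,}\end{cases}
\qquad\qquad c_{0,b}=\frac{1-\ell}{p\ell}\quad\text{for $b\neq0$.}
\]
The fact that $c_{0,b}\in\bZ_p$ expresses the Sylow congruence $\ell\equiv1\bmod p$. For $H=(\bC G)^*$ and $z$ a linear character of order $p$, only (i) holds. So both alternatives are needed.
\end{example}

\begin{example}
The hypothesis $p^2\nmid\dim H$ cannot be dropped. The Taft algebra of dimension $p^2$ is self-dual. Its nontrivial grouplike elements have order $p$ and are unfused, yet none of them is central.
\end{example}

\end{document}
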